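\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\DeclareMathOperator{\interior}{Int}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Sph}{\mathbf{S}^{n-1}}

\swapnumbers
\allowdisplaybreaks

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Construction}[Lemma]{Construction}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\title{Hamilton--Jacobi equations with everywhere dense singular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We characterize all closed subsets of $\R^n$ whose distance function has a dense singular set. We prove that every closed set which is star-shaped with respect to a ball, $\R^n$ included, is the closure of the singular set of an entire viscosity solution of the Eikonal equation. On every closed manifold of dimension at least two we construct a smooth Tonelli Hamiltonian whose only viscosity solution, up to constants, has an everywhere dense singular set. From dimension three on, the Hamiltonian can be taken real analytic.
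\end{abstract}

\section{Introduction}

Let $n\geq 2$. A viscosity solution $u$ of $H(x,du)=0$, where $H$ is a Tonelli Hamiltonian, is locally semiconcave. Hence the set $\Sigma(u)$ of points where $u$ is not differentiable is covered by countably many Lipschitz hypersurfaces. Its closure, which is the complement of the largest open set where $u$ is $\mathcal{C}^{1,1}_{\loc}$, can be much larger. The model case is the distance function $\bm{\delta}_K$ from a closed set $K\subseteq\R^n$, whose singular set in $\R^n\sim K$ is denoted by $\Sigma(K)$. If $K$ bounds a bounded domain, then $\overline{\Sigma(K)}$ has finite $\mathcal{H}^{n-1}$ measure when $K$ is of class $\mathcal{C}^{2,1}$ (see \cite{LN}) and zero Lebesgue measure when $K$ is of class $\mathcal{C}^2$ (see \cite{CM}), but it may have positive measure when $K$ is of class $\mathcal{C}^{1,1}$ (see \cite{MM}). For a typical compact set $K$ it is all of $\R^n$ (see \cite{Za}).

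It was asserted in \cite[Theorem 1]{Ri} that $\Sigma(u)$ is always nowhere dense. Santilli \cite{Sa} disproved this by an entire solution of $|\nabla u|^2=1$ whose singular set is dense in a convex body. He also proved that, for an open set $\Omega$ with $\mathcal{C}^1$ boundary, $\Sigma(\partial\Omega)$ is dense in $\Omega$ exactly when no non-empty open part of $\partial\Omega$ satisfies an inner uniform ball condition; see also the earlier description of $\overline{\Sigma(\partial\Omega)}$ by Miura \cite{Mi}. His example is regular outside a compact set, and the body in which its singularities are dense is supplied by Baire's theorem and cannot be chosen. Moreover, in this example the singularities are produced by rough data. On a closed manifold there are no boundary data, and the Hamiltonian alone may determine the solution. This is the setting of weak KAM theory, and we know of no earlier counterexample to the assertion of \cite{Ri} in it.

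We prove the following statements.
\begin{enumerate}
\item For an arbitrary non-empty closed set $K$, the set $\Sigma(K)$ is dense in $\R^n\sim K$ if and only if the unit normal bundle of $K$ has topological dimension at most $n-2$ (see \ref{thm:dim}--\ref{cor:dim}).
\item A typical viscosity solution of $|\nabla u|^2=1$ on $\R^n$ satisfies $\overline{\Sigma(u)}=\R^n$ (see \ref{thm:typical}).
\item Every closed set $F$ which is star-shaped with respect to a ball equals $\overline{\Sigma(u)}$ for some entire solution $u$. If $F$ is compact, for instance any convex body, then $F=\overline{\Sigma(\partial C)}$ for a convex body $C$ with $\mathcal{C}^{1,1}$ boundary (see \ref{thm:star}).
\item On every closed connected Riemannian manifold $M$ of dimension $n\geq2$ there is $V\in\mathcal{C}^\infty(M)$ such that $|\nabla u|^2=V$ has exactly one viscosity solution up to constants, and $\overline{\Sigma(u)}=M$ (see \ref{thm:smooth}).
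\item On every closed connected real analytic manifold $M$ of dimension $n\geq 3$ there is a \emph{real analytic} Tonelli Hamiltonian such that $H(x,du)=0$ has exactly one viscosity solution up to constants, and $\overline{\Sigma(u)}=M$ (see \ref{thm:analytic}).
\end{enumerate}
We do not know whether the last statement holds for $n=2$.

The use of invariance of domain to propagate regularity along characteristics comes from \cite{Mi} and \cite{Sa}, and the use of Baire category in this subject goes back to \cite{Za}. In the analytic example the singularities are created by the dynamics. There we borrow two ideas from the theory of invariant manifolds (see \cite{HPS}): the asymptotic phase, and the loss of smoothness caused by the failure of a rate condition.

\section{Normal bundle and dense singular sets}

In this section we remove every regularity hypothesis from the criterion of \cite[\S2]{Sa}. Let $K\subseteq\R^n$ be non-empty and closed. We recall from \cite[3.4.5]{CS} that a point $x\notin K$ lies outside $\Sigma(K)$ if and only if it has only one nearest point $\bm{\xi}_K(x)$ in $K$. In this case $\nabla\bm{\delta}_K(x)=(x-\bm{\xi}_K(x))/\bm{\delta}_K(x)$, and $\bm{\xi}_K$ is continuous on the set of such points.

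\begin{Definition}
Let $\Omega$ be a union of connected components of $\R^n\sim K$. For $s>0$ we put
\[
N_s(K,\Omega)=(K\times\Sph)\cap\{(a,\nu): a+s\nu\in\Omega,\ \bm{\delta}_K(a+s\nu)=s\}.
\]
These sets are closed and increase as $s$ decreases. Their union is denoted by $N(K,\Omega)$, and $N(K)=N(K,\R^n\sim K)$ is the \emph{unit normal bundle} of $K$.
\end{Definition}

\begin{Remark}\label{rem:dim}
We write $\dim$ for the topological dimension of a separable metric space and use three classical facts. A countable union of closed subsets of dimension at most $k$ has dimension at most $k$, and a subset of $\R^n$ of dimension $n$ has interior points (see \cite[III 2, IV 3]{HW}). If $P$ is non-empty and compact, then $\dim(P\times[0,1])=\dim P+1$ (see \cite{Hu}).
\end{Remark}

\begin{Theorem}\label{thm:dim}
The following conditions are equivalent.
\begin{enumerate}
\item $\Omega\sim\overline{\Sigma(K)}\neq\varnothing$.
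\item Some $N_s(K,\Omega)$ contains a non-empty $(n-1)$-manifold.
\item $\dim N(K,\Omega)\geq n-1$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $w\in\Omega\sim\overline{\Sigma(K)}$ and $s=\bm{\delta}_K(w)$. Near $w$ the function $\bm{\delta}_K$ is of class $\mathcal{C}^1$ with unit gradient, so $\{\bm{\delta}_K=s\}$ is a hypersurface there. The map $x\mapsto(\bm{\xi}_K(x),\nabla\bm{\delta}_K(x))$ embeds it in $N_s(K,\Omega)$, with inverse $(a,\nu)\mapsto a+s\nu$. Thus (1) implies (2), which clearly implies (3).

Assume (3). By \ref{rem:dim} some $N_s(K,\Omega)$ contains a compact set $P$ with $\dim P\geq n-1$. If $(a,\nu)\in P$ and $0<t<s$, then $a+t\nu$ lies in $\Omega$, at distance $t$ from $K$, and $a$ is its only nearest point. Hence $(a,\nu,t)\mapsto a+t\nu$ embeds $P\times[s/3,s/2]$ in $\Omega\sim\Sigma(K)$. By \ref{rem:dim} the image has interior points, and (1) follows.
\end{proof}

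\begin{Corollary}\label{cor:dim}
$\Sigma(K)$ is dense in $\R^n\sim K$ if and only if $\dim N(K)\leq n-2$.
\end{Corollary}

\begin{Remark}
If $K=\partial\Omega$ is a $\mathcal{C}^1$-hypersurface, then $N(K,\Omega)$ lies in the double cover of $K$ formed by its unit normals. Condition (2) then amounts to an inner uniform ball condition on a non-empty open subset of $K$, and we recover the criterion of \cite{Sa}.
\end{Remark}

\section{Entire solutions and convex sets}

In this section a \emph{solution} is a viscosity solution of $|\nabla u|^2=1$, and $\mathbf{U}(x,r)$ is the open ball with centre $x$ and radius $r$. We first show that $\Sigma(u)$ is typically dense, and then we prescribe its closure.

If $u$ is a solution near the closure of a ball $B$, then
\[
u(x)=\min\{u(y)+|x-y|: y\in\partial B\}\quad\text{for $x\in B$.}
\]
Hence $u$ is semiconcave on each smaller concentric ball, with a constant depending only on the two radii. Letting the radius of $B$ tend to infinity, we see that entire solutions are concave. We also recall that the class of solutions is closed under locally uniform limits and under locally bounded infima (see \cite[Chapter 5]{CS}).

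\begin{Lemma}\label{lem:stable}
If solutions $u_j$ are differentiable on an open ball $B$ and converge locally uniformly to $u$, then $u\in\mathcal{C}^{1,1}_{\loc}(B)$.
\end{Lemma}

\begin{proof}
A differentiable semiconcave function is of class $\mathcal{C}^1$, so $-u_j$ is a solution as well. Therefore $u$ and $-u$ are both locally semiconcave, and \cite[3.3.8]{CS} applies.
\end{proof}

\begin{Theorem}\label{thm:typical}
In the space of all solutions on $\R^n$, with the completely metrizable topology of locally uniform convergence, those with $\overline{\Sigma(u)}=\R^n$ form a comeager set.
\end{Theorem}

\begin{proof}
For an open ball $B$ the set $\{u:\Sigma(u)\cap B\neq\varnothing\}$ is open by \ref{lem:stable}. It suffices to prove that it is dense. Suppose that $u$ is differentiable at $x\in B$ and put $v=\nabla u(x)$. For unit vectors $w\neq v$ let
\[
u_w(y)=\min\{u(y),\,u(x)+w\cdot(y-x)\}.
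\]
This solution has the two supergradients $v$ and $w$ at $x$. Since $u$ is concave, $u_w\to u$ as $w\to v$.
\end{proof}

\begin{Definition}
A non-empty set $F\subseteq\R^n$ is \emph{star-shaped with respect to a ball} if there is an open ball $B$ such that $F$ contains every segment joining a point of $F$ to a point of $B$.
\end{Definition}

The relative interior of such a segment lies in $\interior F$. In particular $\interior F$ is dense in $F$.

\begin{Theorem}\label{thm:star}
Let $F\subseteq\R^n$ be closed and star-shaped with respect to a ball. Then there is a solution $u$ on $\R^n$ with $\overline{\Sigma(u)}=F$. If $F$ is compact, there is also a convex body $C$ with $\mathcal{C}^{1,1}$ boundary such that $\overline{\Sigma(\partial C)}=F$.
\end{Theorem}

\begin{proof}
We may assume that the ball is $\mathbf{U}(0,r)$. For $h\in\mathcal{C}(\Sph)$ and $x\in\R^n$ define
\[
h_x(v)=h(v)-x\cdot v,\qquad u_h(x)=\min h_x .
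\]
Then $u_h$ is a solution, it depends continuously on $h$, and it is differentiable at $x$ if and only if $h_x$ has only one minimum point. For smooth $h$ put $\Gamma_h(v)=\nabla h(v)+h(v)v$, derivatives being taken on the sphere. At a minimum point $v$ of $h_x$ we have
\begin{equation}\label{eq:ray}
x=\Gamma_h(v)-u_h(x)\,v.
\end{equation}
Let $\mathcal{A}$ be the set of smooth $h$ such that $|\Gamma_h|<r/3$ and such that, for each $x\notin\interior F$, the function $h_x$ has only one minimum point and has positive definite Hessian there. Note that $0\in\mathcal{A}$.

\emph{Claim. If $h\in\mathcal{A}$ and $x_0\in\interior F$, then $h$ is a uniform limit of functions $h^j\in\mathcal{A}$ with $x_0\in\Sigma(u_{h^j})$.}

Let $v_0$ be a minimum point of $h_{x_0}$, and put $t_0=u_h(x_0)$ and $\ell(v)=x_0\cdot v+t_0$. Then $h-\ell$ is non-negative and vanishes at $v_0$. Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$, and set
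\[
\chi_j(v)=\chi\bigl(j^{-1}\log|v-v_0|\bigr),\qquad h^j=(1-\chi_j)h+\chi_j\ell .
\]
The function $h^j_{x_0}$ is minimal on a neighbourhood of $v_0$, so $x_0\in\Sigma(u_{h^j})$. Since $h-\ell$ vanishes to second order at $v_0$ and $|v-v_0|^k|\nabla^k\chi_j|=O(1/j)$ for $k=1,2$, we have $h^j\to h$ in $\mathcal{C}^1$ and
\begin{equation}\label{eq:hess}
\Hess h^j=(1-\chi_j)\Hess h+\chi_j\Hess\ell+O(1/j).
\end{equation}

Suppose that, along a subsequence, the condition on minimum points fails for $h^j$ at some $x_j\notin\interior F$. The $h^j$ are bounded in $\mathcal{C}^2$, so for large $|x|$ the function $h^j_x/|x|$ is $\mathcal{C}^2$-close to $v\mapsto-v\cdot x/|x|$ and satisfies the condition. We may thus assume that $x_j\to x\notin\interior F$. The minimum points of $h^j_{x_j}$ converge to the minimum point $v_1$ of $h_x$. To reach a contradiction it suffices to find a geodesic ball about $v_1$ on which $\Hess h^j_{x_j}$ is positive definite for all large $j$.

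This is clear if $v_1\neq v_0$. If $v_1=v_0$, put $t=u_h(x)$. By \eqref{eq:ray} we have $x-x_0=(t_0-t)v_0$, so $t\neq t_0$. Moreover $t\leq\max h<r/3$. If $t_0<t$, then $x$ lies in the open segment from $x_0$ to $\Gamma_h(v_0)-(r/3)v_0\in\mathbf{U}(0,r)$, contrary to $x\notin\interior F$. Hence $t_0>t$. The Hessian of $\ell_x(v)=t_0-(t_0-t)\,v_0\cdot v$ at $v_0$ is $t_0-t$ times the identity, and that of $h_x$ is positive definite too. Now \eqref{eq:hess} provides the required ball, and the claim is proved.

Let $\overline{\mathcal{A}}$ be the closure of $\mathcal{A}$ in $\mathcal{C}(\Sph)$. By \ref{lem:stable}, $u_h\in\mathcal{C}^{1,1}_{\loc}(\R^n\sim F)$ for all $h\in\overline{\mathcal{A}}$. For each open ball $B\subseteq F$, the set of $h\in\overline{\mathcal{A}}$ with $\Sigma(u_h)\cap B\neq\varnothing$ is open by \ref{lem:stable} and dense by the claim. Baire's theorem yields $h$ such that $u=u_h$ satisfies $\overline{\Sigma(u)}=F$.

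If $F$ is compact, choose $t<\min_F u$ and let $C=\{u\geq t\}$. This convex body contains $F$ in its interior, and its boundary is a regular level set of the $\mathcal{C}^{1,1}_{\loc}$ function $u|\R^n\sim F$. Since $C$ is the intersection of the half-spaces $\{x:x\cdot v\leq h(v)-t\}$, we have $\bm{\delta}_{\partial C}=u-t$ on $C$. Outside $C$ nearest points are unique by convexity. Hence $\Sigma(\partial C)=\Sigma(u)$.
\end{proof}

\begin{Remark}
By the result of \cite{CM} recalled in the introduction, $\mathcal{C}^{1,1}$ cannot be replaced by $\mathcal{C}^2$ for any such $F$.
\end{Remark}

\section{Closed manifolds}

In this section we obtain a dense singular set from a smooth equation with no boundary data. Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\geq2$, and let $o\in M$.

\begin{Remark}\label{rem:jacobi}
Suppose that $V\in\mathcal{C}^\infty(M)$ vanishes at $o$ and is positive elsewhere. Then $|\nabla u|^2=V$ has exactly one viscosity solution with $u(o)=0$. Its value at $x$ is the least \emph{$V$-length} $\int\sqrt{V(\gamma)}\,|\gamma'|$ of a curve from $o$ to $x$ (see \cite{FS}, \cite{Fa}; the Aubry set is $\{o\}$). We call curves of least $V$-length \emph{$V$-minimizers} and parametrize them on $[0,1]$ proportionally to $V$-length. Away from $o$ they are geodesics of the metric $Vg$. If $u$ is differentiable at $x\neq o$, then $\nabla u(x)$ determines the final direction of a minimizer, so only one minimizer ends at $x$. By the Arzel\`a--Ascoli theorem, it depends continuously on $x$ in the set of such points.
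\end{Remark}

\begin{Theorem}\label{thm:smooth}
There is $V\in\mathcal{C}^\infty(M)$, vanishing at $o$ and positive elsewhere, such that the viscosity solution of $|\nabla u|^2=V$ with $u(o)=0$ satisfies $\overline{\Sigma(u)}=M$.
\end{Theorem}

\begin{proof}
We surround $o$ by a sequence of walls with narrow gates. Use normal coordinates at $o$, written in polar form $(r,\omega)$. Let $V_0$ be smooth, positive away from $o$ and equal to $e^{-1/r}$ near $o$. If a function equals $V_0$ near $o$, then by the Gauss lemma each of its minimizers begins with a radial segment, whose direction we call the direction of the minimizer. Let $B_1,B_2,\dots$ be a base of non-empty open subsets of $M\sim\{o\}$.

Suppose that we have constructed $V_{j-1}$, equal to $V_0$ near $o$, and curves $\gamma_1,\dots,\gamma_{j-1}$ with distinct directions $\omega_1,\dots,\omega_{j-1}$. The geodesics of $V_{j-1}g$ leaving $o$ in these directions cover a null set. Choose $x_j\in B_j$ outside it, and a $V_{j-1}$-minimizer $\gamma_j$ ending at $x_j$. Its direction $\omega_j$ is new. Choose open caps $D_{j,1},\dots,D_{j,j}\subseteq\Sph$ with disjoint closures, centred at $\omega_1,\dots,\omega_j$, and let
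\[
Z_j=\R^n\cap\{2\leq r\leq3,\ \omega\notin D_{j,1}\cup\dots\cup D_{j,j}\}.
\]
There are $0<\eta<1$ and a smooth $\Phi:\R^n\to[0,1]$, supported in $\{1<r<4\}$, which vanishes on the rays through $\omega_1,\dots,\omega_j$ and equals $1$ on the $\eta$-neighbourhood of $Z_j$. We put
\[
W_j(x)=(100/\eta)^2\,e^{-1/(4\rho_j)}\,\Phi(x/\rho_j),\qquad V_j=V_{j-1}+W_j .
\]
Here $\rho_j>0$ is so small that $\|W_j\|_{\mathcal{C}^j}\leq2^{-j}$, that $5\rho_j<\rho_{j-1}$ if $j>1$, and that the ball $\{r\leq5\rho_j\}$ has the following properties. On it $V_{j-1}=e^{-1/r}$, and the coordinates distort lengths by a factor of at most $2$. It contains none of $x_1,\dots,x_j$, and it meets $\gamma_1,\dots,\gamma_j$ only in their initial radial segments.

The function $V=V_0+\sum_jW_j$ is smooth; let $u$ be the corresponding solution. Since $V\geq V_{i-1}$ with equality along $\gamma_i$, each $\gamma_i$ is a $V$-minimizer.

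Put $\lambda_j=\rho_je^{-1/(8\rho_j)}$. Following $\gamma_j$ and then the sphere $\{r=4\rho_j\}$, we find $u\leq(4+8\pi)\lambda_j<50\lambda_j$ on that sphere. On the other hand, every curve from $o$ to $\rho_jZ_j$ has $V$-length at least $50\lambda_j$. Consequently a $V$-minimizer ending outside $\{r\leq4\rho_j\}$ does not meet $\rho_jZ_j$.

Suppose that $u$ is differentiable on a non-empty connected open set $B$ with $o\notin\overline{B}$. Choose $i\neq k$ with $x_i,x_k\in B$, and $j\geq\max\{i,k\}$ such that $B$ does not meet $\{r\leq4\rho_j\}$. Define a continuous map $f:M\sim\rho_jZ_j\to\R/\mathbf{Z}$ by
\[
f=r/\rho_j\ \text{ on }\{2\rho_j\leq r\leq3\rho_j,\ \omega\in D_{j,i}\},\qquad f=0\ \text{ elsewhere.}
\]
For $x\in B$, the composition of $f$ with the minimizer ending at $x$ is a loop in $\R/\mathbf{Z}$. By \ref{rem:jacobi} its degree is continuous in $x$, hence constant on $B$. But the degree is $1$ at $x_i$ and $0$ at $x_k$, a contradiction.
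\end{proof}

\section{Analytic Hamiltonians}

The walls of the previous section depend on $V$ being flat at $o$. In this section their role is taken by a saddle point with a dense separatrix. Let $M$ be a closed connected real analytic manifold of dimension $n\geq3$. We fix
\[
\mu=\tfrac{9}{20},\quad\kappa=\tfrac{13}{10},\qquad\text{so that}\quad\mu<\kappa<3\mu\quad\text{and}\quad2\mu<1 .
\]
The letters $C$ and $c$ denote positive constants that may change from line to line.

\begin{Lemma}\label{lem:flow}
Let $S\subseteq\R^3$ be a closed connected analytic surface of genus two, with the induced metric. There is an analytic vector field $X$ on $S$ with $|\nabla X|<\kappa$ in operator norm, which has a zero $o$ with eigenvalues $\pm1$ whose stable and unstable manifolds are both dense in $S$.
\end{Lemma}

\begin{proof}
The metric makes $S$ a Riemann surface. Choose a holomorphic $1$-form $\alpha$ with simple zeros. Saddle connections occur in only countably many directions, so after multiplying $\alpha$ by a constant we may assume that none is horizontal. Then every horizontal half-leaf which does not end at a zero is dense (see \cite[Theorem 1.8]{MT}). The vector field $X_0$ dual to the harmonic form $\operatorname{Re}\alpha$ is analytic and tangent to these leaves. At each of its zeros $\nabla X_0$ is symmetric, trace free and non-zero. Scale $X_0$ so that the maximum of $|\nabla X_0|$ over the zeros is $1$, and let $o$ be a zero attaining it. Put
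\[
X=f_\epsilon X_0,\qquad f_\epsilon=(1+|X_0|^2/\epsilon)^{-1/8}.
\]
Then $X$ has the same orbits as $X_0$ and the same derivative at $o$, and $|\nabla X|\leq\frac54f_\epsilon|\nabla X_0|$. Since $f_\epsilon\leq1$, and $f_\epsilon\to0$ uniformly away from the zeros as $\epsilon\to0$, any small $\epsilon$ will do.
\end{proof}

\begin{Construction}\label{con}
Place such a surface $S\subseteq\R^3\times\{0\}$ in an analytic chart of $M$, and choose $X$ and $o$ as in \ref{lem:flow}. Identify a tubular neighbourhood of $S$ analytically with a neighbourhood of $S\times\{0\}$ in $S\times\R^{n-2}$, with points $(y,z)$. On $S\times\R^{n-2}$ let $g_0$ be the product metric and
\[
Y_0=(X(y),\mu z),\qquad V_0=|z|^4m(y),\qquad m(y)=1+(\diam S)^2-|y-o|^2,
\]
where $|y-o|$ and the diameter are measured in $\R^3$.

There exist an analytic Riemannian metric $g$, an analytic vector field $Y$ and an analytic function $V$ on $M$ which agree with $g_0$, $Y_0$ and $V_0$ up to $O(|z|^8)$, with $V>0$ on $M\sim S$. Indeed, by Cartan's Theorems A and B (see \cite{Ca}, \cite{Gr}), every coherent analytic sheaf on $M$ is generated by its global sections and has vanishing first cohomology. Let $\mathcal{I}$ be the ideal sheaf of $S$. Theorem B provides global analytic tensors $\tilde g$, $Y$, $\tilde V$, with $\tilde g$ symmetric, congruent to $g_0$, $Y_0$, $V_0$ modulo $\mathcal{I}^8$. Theorem A provides finitely many global generators of $\mathcal{I}$; let $\rho$ be the sum of their squares. Near $S$ the tensor $\tilde g$ is positive definite, and $\tilde V>0$ there if $z\neq0$. So we can take $g=\tilde g+A\rho^4g_1$ and $V=\tilde V+A\rho^4$, where $g_1$ is any analytic metric and $A$ is large.

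We consider the analytic Tonelli Hamiltonian $H$ and its Lagrangian $L$ given by
\[
H(x,p)=\tfrac12|p|_g^2+p(Y(x))-V(x),\qquad L(x,v)=\tfrac12|v-Y(x)|_g^2+V(x).
\]
\end{Construction}

\begin{Remark}\label{rem:kam}
We use the following facts of weak KAM theory (see \cite{Fa}). There is exactly one constant $e$ for which $H(x,du)=e$ has a viscosity solution. Every solution $u$ is semiconcave and satisfies
\begin{equation}\label{eq:dom}
u(\gamma(b))-u(\gamma(a))\leq\int_a^b\bigl(L(\gamma,\gamma')+e\bigr)\,dt
\end{equation}
along all Lipschitz curves. For every $x$ there is a \emph{calibrated} curve $\gamma:(-\infty,0]\to M$ with $\gamma(0)=x$, that is, a curve for which \eqref{eq:dom} is always an equality. The function $u$ is differentiable at $\gamma(t)$ for $t<0$, and $(\gamma,du(\gamma))$ is an orbit of the Hamiltonian flow; in particular $\gamma'=Y+\nabla u$. If $u$ is differentiable at $x$, this holds up to $t=0$, so the calibrated curve is unique and we denote it by $\gamma_x$. Finally, $u$ is of class $\mathcal{C}^{1,1}_{\loc}$ on every open set where it is differentiable (see \cite{Fa2}).
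\end{Remark}

\begin{Lemma}\label{lem:unique}
The equation $H(x,du)=0$ has exactly one viscosity solution $u$ with $u(o)=0$. It is given by
\begin{equation}\label{eq:rep}
u(x)=\min\Bigl\{\int_{-\infty}^0L(\gamma,\gamma')\,dt:\ \gamma(0)=x,\ \lim_{t\to-\infty}\dist(\gamma(t),S)=0\Bigr\},
\end{equation}
and calibrated curves are admissible and attain the minimum. Near $S$ we have $0\leq u\leq C|z|^4$, and $|du|\leq C|z|^2$ wherever $du$ exists.
\end{Lemma}

\begin{proof}
The constant curve at $o$ in \eqref{eq:dom} shows that $e\geq0$. Since $L\geq0$ and solutions are bounded, any calibrated curve shows that $e\leq0$. Let $u$ be a solution with $u(o)=0$. As $L$ vanishes along the orbits of $X$ in $S$, \eqref{eq:dom} gives $u\leq0$ on the unstable manifold of $o$ in $S$ and $u\geq0$ on the stable one. Hence $u=0$ on $S$. Along a calibrated curve, $V(\gamma)$ is integrable and uniformly continuous, so $\gamma$ tends to $S$. Now \eqref{eq:rep} follows from \eqref{eq:dom}, and it implies uniqueness and $u\geq0$.

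Testing \eqref{eq:rep} with an orbit of $Y_0$ gives $u\leq C|z|^4$. A non-negative semiconcave function on $M$ satisfies $|du|^2\leq Cu$, as one sees by evaluating its upper quadratic bound after a step $-c\nabla u$. This gives the last estimate.
\end{proof}

It follows that $z'=\mu z+O(|z|^2)$ along calibrated curves near $S$. We fix $z_0>0$ so small that calibrated curves ending in $T=\{0<|z|<z_0\}$ lie in $T$ and satisfy
\begin{equation}\label{eq:z}
c\,|z(0)|\,e^{\mu t}\leq|z(t)|\leq C\,|z(0)|\,e^{\mu t}\qquad\text{for $t\leq0$.}
\end{equation}
Let $G=T\sim\overline{\Sigma(u)}$.

\begin{Lemma}\label{lem:G}
If $x\in G$ and $t\leq0$, then $\gamma_x(t)\in G$. If $\overline{\Sigma(u)}\neq M$, then $G\neq\varnothing$.
\end{Lemma}

\begin{proof}
On $M\sim\overline{\Sigma(u)}$ the map $x\mapsto\gamma_x(t)$ is continuous. It is injective, because $\gamma_x(t)$ and $du(\gamma_x(t))$ determine the Hamiltonian orbit. By invariance of domain its image is open. Since $u$ is differentiable on the image, the latter is disjoint from $\overline{\Sigma(u)}$. This proves the first assertion. The second follows because calibrated curves tend to $S$ and $S$ has no interior points.
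\end{proof}

\begin{Construction}\label{con:comp}
Let $x=(b_0,\zeta)\in G$ and write $\gamma_x=(y,z)$. Put $w=y'-X(y)$, regarded as a vector of $\R^3$, so that $|w(t)|\leq Ce^{2\mu t}$. Let $\Pi_q$ be the orthogonal projection of $\R^3$ onto the tangent plane of $S$ at $q$. For $b\in S$ let $y_b:(-\infty,0]\to S$ solve
\[
y_b'=X(y_b)+\Pi_{y_b}w(t),\qquad y_b(0)=b .
\]
Then $y_{b_0}=y$. The vector field on the right has first covariant derivative bounded by $\kappa+Ce^{2\mu t}$, and its second derivatives are bounded. If $b(s)$ is a unit speed geodesic of $S$, then Gronwall's inequality for the first and second variational equations gives, in $\R^3$,
\begin{equation}\label{eq:var}
|\partial_sy_{b(s)}(t)|\leq Ce^{-\kappa t},\qquad|\partial_s^2y_{b(s)}(t)|\leq Ce^{-2\kappa t}.
\end{equation}

By \ref{con}, the Lagrangian along the curve $(y_b,z)$ equals
\[
\tfrac12|\Pi_{y_b}w|^2+\tfrac12|z'-\mu z|^2+|z|^4m(y_b)+E_t(y_b),
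\]
where $E_t:S\to\R$ does not depend on $b$ and $\|E_t\|_{\mathcal{C}^2}\leq C|z(t)|^8$. The first term is at most $\frac12|w|^2$, with equality for $b=b_0$. Therefore \eqref{eq:rep} yields
\begin{equation}\label{eq:comp}
u(b,\zeta)-u(b_0,\zeta)\leq J(b)-J(b_0),\qquad J(b)=\int_{-\infty}^0\bigl(|z|^4m(y_b)+E_t(y_b)\bigr)\,dt .
\end{equation}
The constants here do not depend on $x\in G$.
\end{Construction}

The next lemma provides a substitute for the nearest point projection. Let $\Psi_t$ be the flow of $Y_0$ on $S\times\R^{n-2}$.

\begin{Lemma}\label{lem:phase}
There is an open map $\Theta:G\to S\times\R^{n-2}$ such that
\begin{equation}\label{eq:phase}
\dist\bigl(\gamma_x(t),\Psi_t(\Theta(x))\bigr)\leq Ce^{3\mu t}\qquad\text{for $x\in G$ and $t\leq0$.}
\end{equation}
\end{Lemma}

\begin{proof}
Write $du=(p_y,p_z)$. Since $4\mu>\kappa$, \eqref{eq:z} and \eqref{eq:var} show that $J$ is Lipschitz with constant $C|\zeta|^4$. By \eqref{eq:comp} we get $|p_y|\leq C|z|^4$ on $G$, and so along $\gamma_x$ by \ref{lem:G}. Hamilton's equations give $p_z'=-\mu p_z+O(|z|^3)$ along $\gamma_x$. As $p_z$ is bounded, we may integrate $(e^{\mu t}p_z)'$ from $-\infty$ and obtain $|p_z|\leq Ce^{3\mu t}$. Thus, uniformly for $x\in G$,
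\begin{equation}\label{eq:fast}
|du(\gamma_x(t))|\leq Ce^{3\mu t},\qquad|\gamma_x'(t)-Y_0(\gamma_x(t))|\leq Ce^{3\mu t}.
\end{equation}

The map $\Psi_t$ is Lipschitz with constant $e^{\kappa|t|}$. Hence, for $\tau\leq t\leq0$, the curve $\tau\mapsto\Psi_{t-\tau}(\gamma_x(\tau))$ has speed at most $Ce^{\kappa(t-\tau)}e^{3\mu\tau}$. Since $3\mu>\kappa$, the limit
\[
\Theta(x)=\lim_{\tau\to-\infty}\Psi_{-\tau}(\gamma_x(\tau))
\]
exists uniformly in $x$. So $\Theta$ is continuous, and integrating the speed gives \eqref{eq:phase}. By invariance of domain it remains to prove that $\Theta$ is injective.

Let $\Xi$ be the Hamiltonian vector field on $T^*M$, and let $S_0=\{(q,0):q\in S\}\subseteq T^*M$, an invariant set. Since $\Hess V=0$ on $S$, the linearized flow along $S_0$ is, in covariant form,
\[
\xi'=\nabla_\xi Y+\pi^\sharp,\qquad\pi'=-(\nabla Y)^*\pi .
\]
On $S$ we have $|\nabla Y|=\max\{|\nabla X|,\mu\}<\kappa$. For large $A$ the norm $(|\xi|^2+A^2|\pi|^2)^{1/2}$ therefore grows at a rate less than $\kappa$. Give $T^*M$ the Sasaki metric with the fibres scaled by $A$. Then $\langle\nabla_\theta\Xi,\theta\rangle<\kappa$ for all unit vectors $\theta$ based on $S_0$, and so for all those based in a neighbourhood of $S_0$.

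Suppose that $\Theta(x)=\Theta(\tilde x)$, and let $D(t)$ be the distance between the Hamiltonian orbits over $\gamma_x$ and $\gamma_{\tilde x}$. Both orbits tend to $S_0$, and $D(t)\leq Ce^{3\mu t}$ by \eqref{eq:phase} and \eqref{eq:fast}. Hence there is $t_1$ such that $D'\leq\kappa D$ for $t\leq t_1$. It follows that $D(t_1)\leq Ce^{\kappa(t_1-t)}e^{3\mu t}$, which tends to $0$ as $t\to-\infty$. The two orbits coincide, and $x=\tilde x$.
\end{proof}

\begin{Theorem}\label{thm:analytic}
On every closed connected real analytic manifold $M$ of dimension $n\geq3$ there is a real analytic Tonelli Hamiltonian $H$ such that $H(x,du)=0$ has exactly one viscosity solution $u$ up to additive constants, and $\overline{\Sigma(u)}=M$.
\end{Theorem}

\begin{proof}
Take $H$ as in \ref{con} and $u$ as in \ref{lem:unique}, and suppose that $\overline{\Sigma(u)}\neq M$. By \ref{lem:G} and \ref{lem:phase}, the set $\Theta(G)$ is open and non-empty. By \ref{lem:flow} there is then $x=(b_0,\zeta)\in G$ such that the first component of $\Theta(x)$ lies on the unstable manifold of $o$. We use the notation of \ref{con:comp} and now allow constants to depend on $x$. Since $2\mu<1$, \eqref{eq:phase} gives
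\begin{equation}\label{eq:saddle}
|y(t)-o|\leq Ce^{2\mu t}.
\end{equation}

Let $b(s)$ be any unit speed geodesic of $S$ with $b(0)=b_0$, and write $y_\pm=y_{b(\pm s)}$. By the definition of $m$,
\[
m(y_+)+m(y_-)-2m(y)=-2(y-o)\cdot(y_++y_--2y)-|y_+-y|^2-|y_--y|^2 .
\]
By \eqref{eq:var} we have
\[
|y_++y_--2y|\leq Cs^2e^{-2\kappa t},\qquad|E_t(y_+)+E_t(y_-)-2E_t(y)|\leq Cs^2e^{(8\mu-2\kappa)t}.
\]
As $u$ is of class $\mathcal{C}^{1,1}$ near $x$, we infer from \eqref{eq:comp}, \eqref{eq:z} and \eqref{eq:saddle} that, for small $s$,
\begin{align*}
-Cs^2&\leq u(b(s),\zeta)+u(b(-s),\zeta)-2u(b_0,\zeta)\\
&\leq J(b(s))+J(b(-s))-2J(b_0)\\
&\leq Cs^2\int_{-\infty}^0e^{(6\mu-2\kappa)t}\,dt-c\int_{-\infty}^0e^{4\mu t}|y_+-y|^2\,dt .
\end{align*}
The first integral is finite because $3\mu>\kappa$. Dividing by $s^2$ and applying Fatou's lemma, we obtain
\begin{equation}\label{eq:L2}
\int_{-\infty}^0e^{4\mu t}|W(t)|^2\,dt<\infty,\qquad\text{where }W=\partial_sy_{b(s)}\big|_{s=0}.
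\end{equation}
Since $b'(0)$ is arbitrary, \eqref{eq:L2} holds for every solution $W$ of the variational equation along $y$.

Choose coordinates at $o$ in which $DX(o)=\operatorname{diag}(1,-1)$. For $t$ near $-\infty$ the variational equation reads $W'=B(t)W$, and $B(t)\to DX(o)$ because $y(t)\to o$ and $w(t)\to0$. Hence there is $t_1$ such that, for $t\leq t_1$, the cone $\{|W_1|\leq|W_2|\}$ is invariant in backward time and non-zero solutions in it satisfy $(\log|W_2|)'\leq-2\mu$; here we use $2\mu<1$. Such a solution satisfies $|W(t)|\geq ce^{-2\mu t}$ for $t\leq t_1$. This contradicts \eqref{eq:L2}.
\end{proof}

\begin{Remark}
The equation in \ref{thm:analytic} is an Eikonal equation with drift, namely $|\nabla u+Y|^2=|Y|^2+2V$. The construction needs a surface together with at least one normal direction, and so it does not apply when $n=2$. On closed surfaces we have only the $\mathcal{C}^\infty$ examples of \ref{thm:smooth}.
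\end{Remark}

\end{document}
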